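# Phase boundary of two-dimensional spin glasses to all orders in the disorder from duality analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohzeki and Jacobsen proposed to locate the phase boundary of a two-dimensional spin glass by comparing quenched free energies with periodic and twisted boundary conditions. We prove that their criterion is exact to all orders in the impurity concentration $p$ for the $\pm J$ and bond-diluted Ising models on the square lattice. Every Taylor coefficient of the finite-size critical curve converges as the basis grows. The limiting series separates the phase in which domain walls are suppressed from the phase in which they are free, with an error smaller than any power of $p$. The proof uses no replicas and allows frustration. For the $\pm J$ model the boundary is $K=K_c+\sqrt2\,p+c_2p^2+O(p^3)$, where $c_2\approx6.35$ is given by an explicit lattice sum. We also prove the conjectured finite-size exponent $\omega=2$ for the slope and find its amplitude.

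## 1. Introduction

Frustration makes the phase diagram of a finite-dimensional spin glass hard to obtain analytically. Even for the $\pm J$ Ising model on the square lattice, precise information about the ferromagnetic boundary comes mostly from simulations, or from duality arguments that rest on an unproved hypothesis.

The duality approach began with a replica calculation [1] and was refined by summing over the spins of a finite basis [2]. Ohzeki and Jacobsen [3] combined it with the critical polynomial [4]. They obtained an equation for a torus of size $L$ whose solution should tend to the phase boundary as $L\to\infty$. Their estimate of the Nishimori point was $p_N=0.10929(2)$, and a larger computation has since given $0.1092212(4)$ [5]. They tested the convergence on the slope at the pure Ising point, for which they conjectured an error of order $L^{-2}$.

That slope comes from first-order perturbation theory [6,7] and has been checked numerically [8]. We know of no exact result beyond it for the $\pm J$ model. Expansions exist for regularly spaced defects [9], and random supercells give precise numerical boundaries for site dilution [10]. Recent rigorous work on the critical random-bond model [11,12] concerns ferromagnetic couplings close to their pure value. An antiferromagnetic bond is not a small perturbation, and it destroys the usual correlation inequalities.

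Here we show that the criterion of [3] gives the thermodynamic boundary correctly to every order in $p$, and we compute the second order. As in [3], the phases are distinguished by their twisted partition functions. Our results concern small $p$ and do not improve the estimate of $p_N$.

Several ingredients are borrowed. The description of disorder as a marginal random fermion mass is due to Dotsenko and Dotsenko [13]. The topological distinction between the two phases in the fermion language appears in [14]. We fix counterterms scale by scale as in [15], and use a renormalized perturbation series to start a localization argument as in [16]. The induction on scales follows [17], with positivity of contour weights replacing the Wegner estimate.

Section 2 defines the models and states the results. Section 3 gives the Pfaffian representation, and section 4 sets up the renormalization. Section 5 proves convergence of the criterion. In section 6 we compute the slope and the curvature, and section 7 concludes.

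## 2. Models

### 2.1 Random-bond and bond-diluted Ising models

The Boltzmann weight is $\exp\sum_{e=\langle ij\rangle}K_eS_iS_j$. Independently for each bond, $\eta_e=1$ with probability $p$ and $\eta_e=0$ otherwise. Bonds with $\eta_e=1$ are impurities and have $K_e=aK$. The others have $K_e=K$. The $\pm J$ model is $a=-1$ and bond dilution is $a=0$, but $a$ may be any fixed real number other than 1. We write $[\cdots]$ for the disorder average and $K_c=\frac12\log(1+\sqrt2)$.

### 2.2 The duality criterion

The straight basis is the $L\times L$ torus. Let $Z_\tau$, $\tau\in\{0,1\}^2$, be its four twisted partition functions, with $Z_0$ the periodic one, and let $Z=\sum_\tau Z_\tau$. The criterion of [3] is
$$D_L(p,K):=[\log Z-\log Z_0]-\log2=0.\tag{1}$$

Put $\mathcal E_e=S_iS_j-1/\sqrt2$ and
$$h(t)=\frac{\sinh t}{\cosh t+\sinh t/\sqrt2},\qquad h_e=h(K_e-K_c).$$
Up to a constant, the two weights of a bond are $x_\pm=e^{\pm K_c}\{1+h_e(\pm1-1/\sqrt2)\}$. The dual weights $(x_+\pm x_-)/\sqrt2$ have the same form with $h_e$ replaced by $-h_e$. Since $Z/2$ is the periodic partition function with dual weights on the dual torus [3],
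$$D_L=F(-h)-F(h),\qquad F(h)=\Big[\log\Big\langle\prod_e(1+h_e\mathcal E_e)\Big\rangle\Big].\tag{2}$$
Here $\langle\cdots\rangle$ is the pure periodic average at $K_c$. In particular $\partial_KD_L(0,K_c)=-4L^2\delta_L$, where by Ferdinand and Fisher [18]
$$\delta_L:=\langle\mathcal E_e\rangle\sim\frac{\mathcal A}{L},\qquad\mathcal A=\frac{\vartheta_2\vartheta_3\vartheta_4}{\vartheta_2+\vartheta_3+\vartheta_4}=0.31122\ldots\tag{3}$$
The theta constants have nome $e^{-\pi}$. For large $L$, equation (1) therefore has a unique analytic branch
$$K_L(p)=K_c+\sum_{k\ge1}c_k(L)p^k$$
through the pure point.

### 2.3 Results

**Theorem 1.** *For every $k$, the limit $c_k=\lim_Lc_k(L)$ exists, and $c_k(L)-c_k=O(L^{-1+\varepsilon})$ for every $\varepsilon>0$.*

Write $K^{(n)}(p)=K_c+\sum_{k\le n}c_kp^k$. The next theorem exchanges the limits $p\to0$ and $L\to\infty$.

**Theorem 2.** *For every $n\ge1$ there are $C_n,d_n>0$ with the following property. Let $p\le d_n$, and suppose that $d=K-K^{(n)}(p)$ satisfies*
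$$\max(C_np^{n+1},L^{-1/7})\le|d|\le d_n.$$
*Then, with probability at least $1-L^{-5}$, for all $\tau\ne0$,*
$$Z_\tau/Z_0\le e^{-\sqrt L}\quad\text{if }d>0,\qquad|Z_\tau/Z_0-1|\le e^{-\sqrt L}\quad\text{if }d<0.$$
*Moreover $D_L=-\operatorname{sgn}(d)\log2+O(L^{-4})$.*

Thus, for fixed small $p$ and all large $L$, equation (1) has a root near $K_c$. All such roots lie within $C_np^{n+1}$ of $K^{(n)}(p)$, and so does any transition of the domain-wall free energy near $K_c$.

Let $\Gamma_{ef}=\langle\mathcal E_e\mathcal E_f\rangle$ be the critical energy correlation of the infinite pure lattice. It is given explicitly in the appendix.

**Theorem 3.** *We have $c_1=-h((a-1)K_c)$ and*
$$c_2=c_1+\frac{c_1^2}{\sqrt2}-a\,c_1h'((a-1)K_c)+c_1^5\,\mathcal S,\qquad\mathcal S=\sum_{f\ne e}\frac{\Gamma_{ef}^2}{1+c_1^2\Gamma_{ef}}.\tag{4}$$
*On the straight or diagonal basis of [3] with $\mathcal N$ spins, the slope $\alpha_L=c_1(L)/K_c$ satisfies*
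$$\alpha_L=\frac{\operatorname{artanh}(c_1\delta_L)}{K_c\delta_L},\qquad\alpha_L-\frac{c_1}{K_c}\sim\frac{c_1^3\mathcal A^2}{3K_c\,\mathcal N}.\tag{5}$$

Since $\mathcal N=L^2$ or $2L^2$, this proves $\omega=2$.

## 3. The critical polynomial as a Pfaffian

### 3.1 Contour representation

The bonds with $S_iS_j=-1$, twist included, form an even subgraph of the dual torus. Its homology class is fixed by $\tau$. Hence $Z_\tau\propto Y_\tau$, the sum of $\prod_ey_e$ over even subgraphs in that class, where $y_e=e^{-2K_e}$. These weights are positive even for antiferromagnetic bonds. We put $Y=\sum_\tau Y_\tau$ and work on the dual lattice, with distances in the supremum norm.

Give each site four components, one for each incident edge. For $e=(x,x+e_1)$, let $M_e$ be the antisymmetric matrix with entry 1 from $(x,1)$ to $(x+e_1,2)$. For $e=(x,x+e_2)$, use components 3 and 4. Set $M=\sum_eM_e$ and
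$$A=\bigoplus_x\begin{pmatrix}0&1&-1&-1\\-1&0&1&-1\\1&-1&0&1\\1&1&-1&0\end{pmatrix}+\sum_ey_eM_e.$$
For $\theta\in\{0,\pi\}^2$, let $A^\theta$ have $M_e$ reversed across a seam in each direction with $\theta_i=\pi$. The classical Pfaffian solution [19] states that, up to a sign independent of the weights, $\operatorname{Pf}A^\theta$ equals
$$P_\theta=\sum_\tau\chi(\tau)e^{i\theta\cdot\tau}Y_\tau,\qquad\chi(0)=1,\quad\chi(\tau)=-1\ \ (\tau\ne0).\tag{6}$$
Here $P_0$ is the critical polynomial. It follows that
$$Y_0=\tfrac14\sum_\theta P_\theta,\qquad\max_\theta|P_\theta|\ge\tfrac12Y,\qquad D_L=\Big[\log\Big(1-\frac{2P_0}{\sum_\theta P_\theta}\Big)\Big].\tag{7}$$

Below, $y=e^{-2K}$ stays near $y_c=\sqrt2-1$, so all weights are bounded above and below.

**Lemma 1.** *If $|P_\theta|\ge Y/3$, then $|(A^\theta)^{-1}(x,x')|\le Ce^{C|x-x'|}$ in every sample.*

*Proof.* An entry of the inverse is a Pfaffian minor divided by $\pm P_\theta$. Expand the minor in the $y_e$. All principal sub-Pfaffians of even order of the site matrix have modulus 1. So the minor is bounded by the sum of $\prod y_e$ over subgraphs whose odd sites are $x$ and $x'$, or over even subgraphs if $x=x'$. Taking the symmetric difference with a shortest path bounds this sum by $Ce^{C|x-x'|}Y$. ∎

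### 3.2 The pure propagator

Let $A_m$ be the pure matrix at $y=y_c+m$. Its symbol satisfies
$$\det\hat A_m(k)=(1-2y-y^2)^2+y(1-y^2)\Delta(k),\qquad\Delta(k)=4-2\cos k_1-2\cos k_2.\tag{8}$$
So in the pure model $P_\theta>0$ for $\theta\ne0$, while $P_0$ has the sign of $-m$.

The real antisymmetric matrix $\hat A_0(0)$ has a two-dimensional kernel. Let $\Pi_0$ be the orthogonal projection onto it and $\Pi_1=1-\Pi_0$. The Pfaffian $y^2+2y-1$ of $\hat A_m(0)$ has a simple zero at $y_c$, so $\Pi_0\hat M(0)\Pi_0\ne0$.

Let $G_m$ be the kernel on $\mathbb Z^2$ with symbol $\hat A_m^{-1}$. Writing $\lesssim$ for an inequality up to a constant, we have for discrete derivatives of any order $j$
$$|\nabla^j\Pi_\alpha G_m(x)\Pi_\beta|\lesssim(1+|x|)^{-1-\alpha-\beta-j},\qquad|G_m(x)|\lesssim e^{-c|m||x|}.\tag{9}$$
The difference $G_m-G_0$ obeys the first bound multiplied by $|m|(1+|x|)\log(1/|m|)$.

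To see this, put $\varrho=|k|+|m|$. For small $\varrho$, the $\Pi_1\Pi_1$ block of $\hat A_m$ is invertible and the other blocks are $O(\varrho)$. Its Schur complement is a $2\times2$ matrix with entries $O(\varrho)$ and, by (8), determinant of order $\varrho^2$. Block inversion gives $\Pi_\alpha\hat G_m\Pi_\beta=O(\varrho^{\alpha+\beta-1})$, after subtracting a smooth function when $\alpha=\beta=1$. Each derivative in $k$ or $m$ costs a factor $1/\varrho$. Integration by parts on dyadic shells in $k$, applied to $\hat G_m$ and $\partial_m\hat G_m$, gives the power bounds. Shifting the contour by $c|m|$ gives the exponential bound.

Fix a smooth even cutoff $\phi$, equal to 1 for $|x|\le\frac12$ and to 0 for $|x|\ge1$. For dyadic $\ell$, let $G^{<\ell}(x)=\phi(x/\ell)G_m(x)$ and $G_{(\ell)}=G^{<2\ell}-G^{<\ell}$. These kernels are real and antisymmetric, and (9) gives
$$|\Pi_\alpha\hat G_{(\ell)}(k)\Pi_\beta|\lesssim\ell^{1-\alpha-\beta}(1+\ell|k|)^{-10}.\tag{10}$$

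For a set $S$ of impurities, put $V_S=(y^a-y)\sum_{e\in S}M_e$.

**Lemma 2.** *At $y=y_c$, we have $\det(1+G_0V_S)\ge c^{|S|}$ for all finite $S$, with a constant $c>0$.*

*Proof.* Take $m<0$. As $L\to\infty$, the four ratios $P_\theta(S)/P_\theta(\emptyset)$ have the same limit, whose square is $\det(1+G_mV_S)$. All $P_\theta(\emptyset)$ are positive, so by (7) the ratio $Y_0(S)/Y_0(\emptyset)$ is a convex combination of these four. It is at least $\min(1,y^{a-1})^{|S|}$, because the weights are positive. Now let $m\to0$. ∎

## 4. Real-space renormalization

Fix integers $N$ and $B$, and let $r$ be a sufficiently large power of 2. In this section $p\le r^{-2}$, and either $m=0$ or $r^{-B}\le|m|\le r^{-2}$. Constants may depend on $a$, $N$, $B$ and on the order of a moment, but not on $r,p,m,L$. We write $X\preceq X'$ for $X\le C(\log r)^CX'$. Operator norms are taken on bounded functions.

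The scattering matrix of a perturbation $V$ for a propagator $G$ is $T=V(1+GV)^{-1}$. The one for $G+G'$ is then $T(1+G'T)^{-1}$. This lets us add the scales of the propagator one at a time.

### 4.1 Norms

A test function at scale $\ell$ is a deterministic $f:\mathbb Z^2\to\mathbb C^4$, supported in a ball of radius $\ell$, with
$$|f|\le1,\qquad|\nabla f|\le1/\ell,\qquad|\Pi_1f|\le1/\ell.$$
For a random kernel $T$, define
$$\|T\|_\ell=\ell^{-1}\sup_{f,g}\big[|\langle f,Tg\rangle|^q\big]^{1/q},\tag{11}$$
where the pairing is bilinear and the supremum is over test functions. All estimates hold for every $q\ge2$. In products we use Hölder's inequality without displaying the change of $q$. Note that $\|M\|_\ell\lesssim\ell$, and that each entry of $T$ has $L^q$ norm $\lesssim\ell^3\|T\|_\ell$.

Call a kernel $W$ *$\ell$-local* if it is real, antisymmetric and translation covariant, has range $O(\ell)$, and $W(x,\cdot)$ depends only on the $\eta_e$ within distance $O(\ell)$ of $x$. Antisymmetric forms on a plane are proportional to one another, so a number $\mu(W)$ is defined by
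$$\Pi_0\sum_x[W(0,x)]\,\Pi_0=\mu(W)\,\Pi_0\hat M(0)\Pi_0.$$

**Lemma 3.**

*(a) If $T,T'$ have range $O(\ell)$, then $\|TG_{(\ell)}T'\|_\ell\lesssim\|T\|_\ell\|T'\|_\ell$. Replacing $G_{(\ell)}$ by its difference between masses $m$ and $0$ gives an extra factor $\preceq\ell|m|$.*

*(b) If $W$ is $\ell'$-local and $\ell\ge\ell'$, then*
$$\|W\|_\ell\lesssim\frac{\ell}{\ell'}\|W\|_{\ell'},\qquad|\mu(W)|\lesssim\frac{\|W\|_{\ell'}}{\ell'},\qquad\|W-\mu(W)M\|_\ell\lesssim\|W\|_{\ell'}.$$

*Proof.* (a) Insert the Fourier integral for $G_{(\ell)}$ in $\langle f,TG_{(\ell)}T'g\rangle$. By finite range, the plane waves may be cut off at distance $O(\ell)$. A cut-off plane wave with values in the range of $\Pi_\alpha$ is $O(\ell^\alpha(1+\ell|k|))$ times a sum of boundedly many test functions. By (10), the result is bounded by
$$\ell^3\|T\|_\ell\|T'\|_\ell\int(1+\ell|k|)^{-8}\,dk\lesssim\ell\,\|T\|_\ell\|T'\|_\ell.$$
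The difference is treated in the same way.

(b) Take a smooth partition of unity $\phi_z$ at scale $\ell'$. Take cutoffs $\tilde\phi_z$ equal to 1 within the range of $W$ from the support of $\phi_z$. Then
$$\langle f,Wg\rangle=\sum_z\langle\phi_zf,W\tilde\phi_zg\rangle$$
has $O((\ell/\ell')^2)$ terms, each of norm $\lesssim\ell'\|W\|_{\ell'}$. This proves the first bound. Testing against cut-off constant vectors in the range of $\Pi_0$ proves the second.

For the third bound we may therefore assume $\mu(W)=0$. The terms split into boundedly many independent families. By the Marcinkiewicz–Zygmund inequality, the centred sum has norm $\lesssim\ell\|W\|_{\ell'}$.

In the mean of the term $z$, replace $f,g$ by the constants $\Pi_0f(z),\Pi_0g(z)$. The result vanishes because $\mu(W)=0$. The replacement changes $\phi_zf$ and $\tilde\phi_zg$ by $O(\ell'/\ell)$ times test functions at scale $\ell'$. The total error is thus $\lesssim\ell\|W\|_{\ell'}$. ∎

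### 4.2 Summation over small clusters

The first step turns rare strong impurities into weak disorder. Write $y=y_c+m+\kappa$, so that $A=A_m+V$ with $V=\kappa M+V_S$. For $|S|\le N$, let $T(S)$ be the scattering matrix of $V$ for $G^{<r}$. With $G^\kappa=(1+\kappa G^{<r}M)^{-1}G^{<r}$,
$$\begin{aligned}T(\emptyset)&=\kappa M(1+\kappa G^{<r}M)^{-1},\\T(S)-T(\emptyset)&=(1+\kappa MG^{<r})^{-1}\,V_S(1+G^\kappa V_S)^{-1}\,(1+\kappa G^{<r}M)^{-1}.\end{aligned}\tag{12}$$

The operator norm of $G^{<r}$ is $O(r)$. Put $u=r\kappa$, and let $u$ range over a small fixed complex disc. The Neumann series in (12) converge, and the entries of $G^\kappa$ are uniformly close to those of $G_0$. The middle inverse involves a matrix of size at most $2N$, and it is bounded by Lemma 2.

Thus both expressions in (12) are analytic in $u$. The operator norm of $rT(\emptyset)$ is $O(1)$, and so is the sum of the absolute values of the entries of $T(S)-T(\emptyset)$. By the difference bound following (9), both kernels change by $\preceq r|m|$ in these norms when $m$ is switched on.

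Link two impurities if their distance is at most $3(N+1)(r+1)$, and call the connected components clusters. Modulo $u^{N+1}$, the operators built from $\kappa M$ and $G^{<r}$ in (12) have range at most $(N+1)(r+1)$. To this order, $T(S)-T(\emptyset)$ is therefore additive over clusters, and
$$t(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}T(S')$$
vanishes for nonempty $S$ unless $S$ is a single cluster.

Let $J_b$ and $I_b$ be the coefficients of $u^b$ in $T(\emptyset)$ and in $r\sum_{1\le|S|\le N}t(S)\prod_{e\in S}\eta_e$. Define
$$T_*(\lambda,u)=\sum_{b=0}^Nu^b(J_b+\lambda I_b).\tag{13}$$
The physical value of the parameter $\lambda$ is $1/r$. We have $J_0=0$ and $J_1=M/r$.

The kernels $J_b,I_b$ are $r$-local and have degree at most $N$ in $\eta$. Since $p\le r^{-2}$, the number of impurities in a ball of radius $O(r)$ has bounded moments. Cauchy's estimate then gives
$$\|J_b\|_r+\|I_b\|_r\lesssim1,$$
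and the change of these kernels with $m$ has norm $\preceq r|m|$.

Suppose that no cluster of the sample has more than $N$ impurities. Modulo $u^{N+1}$, each cluster solves the scattering equation separately, and cross terms vanish by finite range. Hence, in operator norm,
$$(1+VG^{<r})\,T_*(1/r,u)=V+O(r|u|^{N+1}).\tag{14}$$

### 4.3 Iteration

Substitute $u(\lambda)=\sum_{\nu=1}^Nu_\nu\lambda^\nu$ and define formal power series in $\lambda$ by
$$T_r=T_*(\lambda,u(\lambda)),\qquad T_{2\ell}=T_\ell(1+G_{(\ell)}T_\ell)^{-1}=T_\ell+W_\ell.\tag{15}$$
A superscript $(\nu)$ denotes the coefficient of $\lambda^\nu$. The series have no constant term, so $W_\ell^{(\nu)}$ involves only lower orders of $T_\ell$. By induction, $T_\ell^{(\nu)}$ and $W_\ell^{(\nu)}$ are $\ell$-local for $\nu\le N$.

For $m\ne0$, let $\xi$ be a power of 2 within a factor 2 of $|m|^{-1}\log^2|m|$.

**Proposition 4.** *There are polynomials $u_\nu(p)$ of bounded degree, independent of $m$, with $u_\nu(0)=0$ and $|u_\nu(p)|\preceq1$, such that the following hold for $\nu\le N$.*

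*(i) If $m=0$, then $\|T_\ell^{(\nu)}\|_\ell\lesssim(\log\ell)^C$ for all $\ell\ge r$.*

*(ii) If $m\ne0$, then $\|T_\ell^{(\nu)}\|_\ell\preceq1$ for $r\le\ell\le\xi$.*

*(iii) Let $m=0$ and $r\le\ell\le L\le r^B$, and replace $u(\lambda)$ by $u(\lambda)+sr/L$. Then the coefficient of $\lambda^\nu s^j$ in $T_\ell$ has norm $\preceq\ell/L$ for $j\ge1$ and $\nu+j\le N$.*

*Proof.* (i) Assume the claims below order $\nu$. Write $T_r^{(\nu)}=u_\nu M/r+W_*^{(\nu)}$, where $W_*^{(\nu)}$ involves only earlier $u$'s and has norm $\preceq1$. Lemma 3(a) gives $\|W_\ell^{(\nu)}\|_\ell\lesssim(\log\ell)^C$. Set
$$u_\nu=-r\mu(W_*^{(\nu)})-r\sum_{\ell\ge r}\mu(W_\ell^{(\nu)}),\tag{16}$$
where sums over scales are dyadic. By Lemma 3(b), the sum converges and $|u_\nu|\preceq1$. Its terms are polynomials in $p$ of uniformly bounded degree that vanish at $p=0$, so the same holds for $u_\nu$. With this choice, and dropping superscripts on the right,
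$$T_\ell^{(\nu)}=\big(W_*-\mu(W_*)M\big)+\sum_{r\le\ell'<\ell}\big(W_{\ell'}-\mu(W_{\ell'})M\big)-\sum_{\ell'\ge\ell}\mu(W_{\ell'})M.$$
Lemma 3(b) bounds each of the three parts by a power of $\log\ell$.

(ii) We show by induction on $\nu$ that $T_\ell^{(\nu)}$ changes by $\preceq\ell|m|$ in norm when $m$ is switched on. This suffices because $\xi|m|\preceq1$. The claim holds at $\ell=r$ by section 4.2. Telescoping the products in $W_{\ell'}^{(\nu)}$ and using Lemma 3(a), its change has norm $\preceq\ell'|m|$ at scale $\ell'$. By the first bound of Lemma 3(b), it has norm $\preceq\ell|m|$ at scale $\ell$. There are $O(\log r)$ scales to sum.

(iii) Use the same induction on $\nu+j$, with $1/L$ in place of $|m|$. Every product contributing to a positive power of $s$ has at least one factor containing $s$. ∎

The resulting shift of the critical weight is
$$\kappa_r(p)=r^{-1}\sum_{\nu=1}^Nu_\nu(p)\,r^{-\nu}.\tag{17}$$
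We shall use the following consequence of the equivalence of norms in finite dimension.

**(P)** *If a polynomial of bounded degree is bounded by $Q$ on $[0,r^{-2}]$, its coefficient of $p^k$ is $\lesssim Qr^{2k}$.*

## 5. Convergence of the characteristic equation

### 5.1 Taylor coefficients

Put $y_L(p)=e^{-2K_L(p)}$.

**Proposition 5.** *Given $n$ and $B$, let $N\ge n+20nB$ and $r^2\le L\le r^B$. For $k\le n$, the coefficient of $p^k$ in $y_L-y_c-\kappa_r$ is $\preceq r^{2k}/L$.*

*Proof.* Take $m=0$. Choose a dyadic $\ell$ comparable to $L$, with $\ell/L$ so small that all ranges in (15) up to order $N$ are below $L/10$. These kernels can then be placed on the torus with any twist.

*The last scale.* The matrix $A_0^0$ has two orthonormal constant null vectors $f_1,f_2$. Put $\Omega=f_1f_2^t-f_2f_1^t$. Let $\tilde G^\theta$ be the inverse of $A_0^\theta$ for $\theta\ne0$, and of $A_0^0+\Omega/L$ for $\theta=0$. Set $H^\theta=\tilde G^\theta-G^{<\ell}$. At every allowed momentum,
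$$|\Pi_\alpha\hat H^\theta(k)\Pi_\beta|\preceq L^{1-\alpha-\beta}(1+L|k|)^{-10}.\tag{18}$$
For $k\ne0$, this follows by summing (10) over the scales $\ge\ell$. At $k=0$, the $\Pi_0\Pi_0$ block is $O(L)$ and the mixed blocks are $O(\log L)$. The $\Pi_1\Pi_1$ block is the tail of an absolutely convergent sum, and is $O(1/L)$ by (9).

*Factorization.* Consider a sample with at most $n$ impurities. Let $T$ and $\tilde T$ be the scattering matrices of $V$ for $G^{<\ell}$ and $\tilde G^\theta$. We have
$$\det(1+\tilde G^\theta V)=\det(1+G^{<\ell}V)\det(1+H^\theta T).$$
Modulo $\kappa^{n+1}$, each term of the first factor involves at most $2n$ edges. Their connections cannot wind round the torus, so this factor is independent of $\theta$. It is nonzero at $\kappa=0$ by Lemma 2.

For $\theta=0$ we remove the regularization with the identity
$$\operatorname{Pf}(X+t\Omega)=\operatorname{Pf}X\,\big(1-t\langle f_1,X^{-1}f_2\rangle\big).$$
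Here $t=-1/L$ and $X^{-1}=\tilde G^0-\tilde G^0\tilde T\tilde G^0$, while $\tilde G^0=-L\Omega$ on the null space. Up to a common factor, and modulo $\kappa^{n+1}$, we obtain
$$P_\theta=w_\theta\det(1+H^\theta T)^{1/2}\times\begin{cases}1,&\theta\ne0,\\L\langle f_1,\tilde Tf_2\rangle,&\theta=0.\end{cases}\tag{19}$$
The square root is the one near 1. Indeed, all entries of $\tilde G^\theta$ are close to those of $G_0$, so the four Pfaffian ratios have the same sign at $\kappa=0$.

The constants $w_\theta$ belong to the pure model. Those with $\theta\ne0$ are positive, and we normalize their sum to 1. By (7), $\partial_yD_L=-2w_0L\langle f_1,Mf_2\rangle$ at the pure point. Comparison with (3) gives $w_0=O(1)$.

Now form $T$ and $\tilde T$ starting from $T_*(\lambda,u)$, and insert (19) in the logarithm in (7). Call the result $\Phi(\lambda,u)$. For at most $n$ impurities, $\Phi(1/r,r\kappa)$ is the true logarithm modulo $\kappa^{n+1}$.

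*Low orders in $\lambda$.* Substitute $u=u(\lambda)+sr/L$ and expand in $\lambda$ and $s$ to total degree $N$. The coefficients are polynomials in $\eta$, defined for all samples.

Write $H^\theta$ as a Fourier sum, as in Lemma 3(a). By (18) and Proposition 4, every coefficient of $\operatorname{tr}(H^\theta T)^j$ and of $L\langle f_1,\tilde Tf_2\rangle$ has $L^q$ norm $\preceq1$. Hence so does every coefficient of $\Phi$. Their averages are polynomials in $p$ of bounded degree. By (P), the coefficient of $\lambda^\nu s^jp^k$ in $[\Phi]$ is $\preceq r^{2k}$ for $\nu+j\le N$.

*High orders in $\lambda$.* Terms $s^jp^k$ with $j+k\le n$ involve only samples with at most $n$ impurities, and only powers $u^b$ with $b\le n$.

For such a sample, let $|\lambda|\le r^{-1/2}$ and $|u|\le L^{-5}$. The absolute values of the entries of $T_*$ then have sum $O(r^{1/2})$, while the entries of $\tilde G^\theta-G^{<r}$ are $\preceq1/r$. So $\Phi$ is analytic and bounded in this region.

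By Cauchy's estimate in $u$ and by (P), the coefficient of $s^jp^k$ in $[\Phi]$ is analytic for $|\lambda|\le r^{-1/2}$ and is $O(L^{10n})$. At $\lambda=1/r$, its Taylor terms of order above $N-n$ therefore sum to $O(L^{10n}r^{-(N-n)/2})=O(1)$.

*Solving for the root.* Put $p=p'/r^2$. We have shown that $D_L$, evaluated at $y=y_c+\kappa_r(p)+s/L$, has Taylor coefficients $\preceq1$ in $(p',s)$ up to degree $n$. Its constant term vanishes. By (3), its coefficient of $s$ is bounded away from zero. Solving order by order gives a root $s(p')$ with coefficients $\preceq1$, which is the claim. ∎

*Proof of Theorem 1.* Let $L\le L'\le L^2$. Apply Proposition 5 to both sizes, with the same $r$ of order $L^{\varepsilon/3k}$. The coefficients of $p^k$ in $y_L$ and $y_{L'}$ differ by $O(L^{-1+\varepsilon})$. Summing along $L,L^2,L^4,\dots$ shows that they converge at this rate to a limit $\gamma_k$. The $c_k(L)$ are fixed polynomials in these coefficients. ∎

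We record a consequence. Given $n$, take $B=12n+16$, and apply Proposition 5 with $3n+3$ in place of $n$ and with $L=r^B$. The first $3n+3$ coefficients of $\kappa_r$ differ from the $\gamma_k$ by $O(r^{-B/2})$. By (P), each later term is $\lesssim(pr^2)^k$. Thus
$$\Big|\kappa_r(p)-\sum_{k\le n}\gamma_kp^k\Big|\lesssim p^{n+1}+r^{-B/2}\qquad(p\le r^{-3}).\tag{20}$$

### 5.2 Thermodynamic limit

**Proposition 6.** *Given $B$, let $N$ and then $r$ be large enough. Suppose that $p\le r^{-3}$, $r^{-B}\le|m|\le r^{-2}$, $y=y_c+m+\kappa_r(p)$ and $L>\xi^6$. Then, with probability at least $1-L^{-5}$, the first alternative of Theorem 2 holds if $m<0$, and the second holds if $m>0$.*

*Proof.* Write $\mathcal G^\theta=(A^\theta)^{-1}$. Call a sample on a torus of side $L$ *good* if, for some $\theta$ with $|P_\theta|\ge Y/3$,
$$|\mathcal G^\theta(x,x')|\le e^{-\sqrt L}\qquad\text{whenever }|x-x'|\ge L/4.\tag{21}$$
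We first show that, for every $L\ge\xi^3$, a sample is good with probability at least $1-L^{-30}$.

*Step 1: the sizes $\xi^3\le L\le\xi^6$.* A cluster with more than $N$ impurities occurs with probability $\lesssim L^2(pr^2)^N\le L^2r^{-N}$. By Proposition 4(ii) and Markov's inequality with large $q$, the entries of $I_b$ and $T_\xi^{(\nu)}$, for $b,\nu\le N$, are at most $\xi^4$ outside an event of probability $L^{-31}$. For large $N$, both exceptional events together have probability below $L^{-30}$. We exclude them.

Set $\lambda=1/r$, $u=u(\lambda)$, $G=G^{<\xi}$ and $T=\sum_{\nu\le N}\lambda^\nu T_\xi^{(\nu)}$. Truncating the formal identity that follows from (15) gives
$$\big(1+T_*(G-G^{<r})\big)T=T_*+O(\xi^{C}r^{-N}).$$
The exponent $C$ is independent of $N$, since the error is a bounded sum of products of at most three kernels. Multiply by $1+VG^{<r}$, and use (14) with $|u|\le r^{-1/2}$. This gives
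$$(1+VG)T=V+O(\xi^Cr^{-N/2}).$$

By the exponential bound in (9), $A_mG-1$ is smaller than any power of $1/\xi$. Therefore $R=G-GTG$ satisfies
$$A^\theta R=1+E,\qquad\|E\|\le\tfrac12,$$
for large $N$ and every $\theta$. Both $R$ and $E$ have range $O(\xi)$, and $\|R\|\lesssim\xi^8$. The Neumann series bounds $\mathcal G^\theta$ at distance at least $L/4$ by $C\xi^8e^{-cL/\xi}$. Since $L/\xi\ge L^{2/3}$, this proves (21).

*Step 2: induction on the size.* Let $L>\xi^6$ and $l=\lfloor L^{4/7}\rfloor$. For each site $x$, close the $l\times l$ box centred at $x$ into a torus, using the east and north edges of its sites. Call $x$ bad if this small sample is not good.

Boxes whose centres are more than $l$ apart are independent. So, with probability at least $1-L^4l^{-60}\ge1-L^{-30}$, all bad sites lie in one ball of radius $l$. Assume this, and take any $\theta$ with $|P_\theta|\ge Y/3$.

If $x$ is not bad, the matrix of its small torus agrees with $A^\theta$ inside the box, up to conjugation by signs. Extend a row at $x$ of its inverse by zero and multiply by $A^\theta$. The result is a unit vector at $x$ plus $O(l)$ boundary terms of size $O(e^{-\sqrt l})$. Hence
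$$|\mathcal G^\theta(x,x')|\le e^{-\sqrt l/2}\max_{|z-x|\le l}|\mathcal G^\theta(z,x')|\qquad(|x-x'|>l).$$
By antisymmetry, the same holds in the second argument.

Iterate until the two points are within distance $l$ or are both bad. They are then within distance $2l$, and Lemma 1 bounds the entry by $Ce^{Cl}$. An iteration that never stops gives the bound zero. Each step reduces the distance by at most $l$, so
$$|\mathcal G^\theta(x,x')|\le\begin{cases}\exp(CL^{4/7})&\text{for all }x,x',\\\exp(-cL^{5/7})&\text{for }|x-x'|\ge L/4.\end{cases}\tag{22}$$
This completes the induction.

*Step 3: the four Pfaffians have nearly equal modulus.* Work on the event of Step 2, and let $|P_\theta|\ge Y/3$. Let $\theta'$ differ from $\theta$ in one direction. Let $\Sigma_1$ and $\Sigma_2$ be the changes of $A^\theta$ that reverse the signs on two parallel seams, at distance $\lfloor L/2\rfloor$. Then
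$$\det(A^\theta+\Sigma_i)=P_{\theta'}^2,\qquad A^\theta+\Sigma_1+\Sigma_2=UA^\theta U,$$
where $U$ is a diagonal matrix of signs.

Let $X$ be the restriction of $1+\mathcal G^\theta(\Sigma_1+\Sigma_2)$ to the sites of the seams. Its determinant is 1, and its inverse is the restriction of $1-U\mathcal G^\theta U(\Sigma_1+\Sigma_2)$. By (22), this inverse has norm at most $\exp(CL^{4/7})$, while the off-diagonal blocks of $X$ have norm at most $\exp(-cL^{5/7})$. Deleting those blocks therefore gives
$$(P_{\theta'}/P_\theta)^4=1+O(e^{-cL^{5/7}}).$$
Starting from the largest $|P_\theta|$ and using this twice covers all four twists.

Now invert (6). If the product of the signs of the $P_\theta$ is positive, one $Y_\tau$ dominates the other three. If it is negative, all four are nearly equal. So $(Y_\tau/Y)_\tau$ is within $O(e^{-cL^{5/7}})$ of one of five vectors: the four unit vectors and $(\frac14,\frac14,\frac14,\frac14)$. Call that vector the *type* of the sample.

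*Step 4: the type is that of the pure model.* Increase the concentration $t$ from 0 to $p$ in $L^{10}$ equal steps, with $y=y_c+m+\kappa_r(t)$. Couple the samples by setting $\eta_e=1$ when an independent uniform variable attached to $e$ is at most $t$.

With probability $1-O(L^{-6})$, every sample in the sequence satisfies Step 3, and no step adds more than one impurity. By (P), each step changes $y$ by $O(r^2L^{-10})$. Each step thus changes every $Y_\tau$ by a bounded factor, which cannot change the type.

At $t=0$, the signs given after (8) show that $Y_0$ dominates if $m<0$, and that the type is uniform if $m>0$. ∎

*Proof of Theorem 2.* Put $d'=y-y_c-\sum_{k\le n}\gamma_kp^k$. If $C_n$ is large and $d_n$ is small, $d'$ has the sign of $-d$ and comparable size.

Let $r$ be the largest power of 2 not exceeding $\min(p^{-1/3},|2d'|^{-1/2})$. Then $r$ is large and $|d'|\gtrsim r^{-3n-3}$. By (20), the mass $m=y-y_c-\kappa_r(p)$ satisfies $|m-d'|\le|d'|/2$. Hence $r^{-B}\le|m|\le r^{-2}$. Also $|d|\ge L^{-1/7}$ implies $L>\xi^6$, so Proposition 6 applies.

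Finally, $0\le\log(Z/Z_0)\le CL$ in every sample, since a twist changes $O(L)$ bonds. The exceptional event therefore contributes $O(L^{-4})$ to $D_L$. ∎

## 6. Applications to spin glasses

We now prove Theorem 3. Write $\delta=\delta_L$ and
$$b=h(K-K_c),\qquad g=h(aK-K_c),\qquad g_\pm=\frac{g}{1\pm g\delta}.$$
Let $\Gamma^L_{ef}$ be the connected energy correlation on the torus, and let $\psi(t)=\log(1+t)-t$.

Expand the logarithm in (2) by inclusion and exclusion over bonds. Each bond in a term carries a factor $p$ or $b$. Up to cubic terms in $(p,b)$,
$$F(h)=2L^2\{(1-p)\log(1+b\delta)+p\log(1+g\delta)\}+L^2\sum_{f\ne e}Q_f^+,$$
$$Q_f^\pm=(b+pg_\pm)^2\,\Gamma^L_{ef}+p^2\psi(g_\pm^2\Gamma^L_{ef}).$$
The expression for $F(-h)$ follows by reversing the sign of $\delta$. To second order, the criterion is therefore
$$(1-p)b+p\,\frac{\operatorname{artanh}(g\delta)}{\delta}+\frac1{4\delta}\sum_{f\ne e}(Q_f^+-Q_f^-)=0.\tag{23}$$

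### 6.1 Slope at the pure Ising point

Since $h(t)=t-t^2/\sqrt2+O(t^3)$, the first order of (23) gives
$$c_1(L)=\frac{\operatorname{artanh}(c_1\delta)}{\delta},\qquad c_1=-h((a-1)K_c).$$
Together with (3), this proves (5) for the straight basis.

The diagonal basis is also self-dual and edge-transitive, so the same identity holds there. It remains to see that $\sqrt{\mathcal N}\,\delta$ has the same limit. By (7) and (8), on either basis $\delta$ is a fixed multiple of
$$\frac{(\det'\Delta)^{1/2}}{\mathcal N\sum_{\theta\ne0}(\det\Delta_\theta)^{1/2}}.$$
Here $\Delta_\theta$ is the twisted lattice Laplacian, and $\det'$ omits the zero mode. Each $\det\Delta_\theta$ is the ratio of $\det'\Delta$ on a double cover to $\det'\Delta$ on the basis.

For discrete tori of converging shape, $\det'\Delta$ is asymptotic to $\mathcal Ne^{c\mathcal N}$ times a constant that depends only on the limiting shape [20]. Both bases are square tori, so the two limits agree.

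On the diagonal basis, (5) gives $\alpha_L-\alpha\sim0.1036\,L^{-2}$ for the $\pm J$ model and $0.00736\,L^{-2}$ for dilution. The $L=9$ entries in the tables of [3] correspond to amplitudes $0.1041$ and $0.00739$.

### 6.2 Curvature

We need three facts about $\Gamma^L$.

1. It is nonnegative, by Griffiths' inequality.
2. Its sum over $f$ is $O(\log L)$, by the specific heat asymptotics of [18].
3. It is $O(1/|e-f|)$, and it equals $\Gamma_{ef}+O(1/L)$ for $|e-f|\le L/10$.

For the third fact, note that $\Gamma^L_{ef}$ is a fixed multiple of the covariance of two Fortuin–Kasteleyn bond variables. The wired and free probabilities that the central bond of a square of side $l$ is open differ by $O(1/l)$ [21]. Both statements then follow from monotonicity in the boundary conditions.

At order $p^2$ in (23), we may set $g=-c_1$ and $b=c_1(L)p$ inside the sum. Then
$$(b+pg_+)^2-(b+pg_-)^2=p^2(g_+-g_-)\big(2c_1(L)+g_++g_-\big)=p^2O(\delta^3).$$
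These terms contribute $O(\delta^2\log L)$, which tends to zero.

Since $g_+^2-g_-^2=-4g^3\delta+O(\delta^3)$ and $\psi'(t)=-t/(1+t)$, the remaining terms contribute
$$(1+O(\delta))\,g^5\sum_{f\ne e}\frac{(\Gamma^L_{ef})^2}{1+g^2\Gamma^L_{ef}}.$$
By the three facts, distances above $\log^2L$ contribute $O(1/\log L)$ to this sum. Replacing $\Gamma^L$ by $\Gamma$ at smaller distances costs $O(\log^4L/L)$. The expression thus tends to $-c_1^5\mathcal S$.

The limit of the second order of (23) is therefore
$$\Big(c_2-\frac{c_1^2}{\sqrt2}\Big)-c_1+a\,c_1h'((a-1)K_c)-c_1^5\mathcal S=0.$$
This is (4), and Theorem 3 is proved. ∎

### 6.3 Phase diagram

For the $\pm J$ model, $h(-2K_c)=-\sqrt2$ and $h'(-2K_c)=2$. The boundary is
$$K=K_c+\sqrt2\,p+4\sqrt2\Big(1+\sum_{f\ne e}\frac{\Gamma_{ef}^2}{1+2\Gamma_{ef}}\Big)p^2+O(p^3).$$
For bond dilution,
$$c_1=2-\sqrt2,\qquad c_2=2(\sqrt2-1)+(2-\sqrt2)^5\mathcal S.$$
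The approximate evaluation of the sums in the appendix gives $c_2\approx6.35$ and $c_2\approx0.838$, respectively.

The table compares $T=1/K^{(n)}(p)$ for the $\pm J$ model with the published simulations of [8]. Nothing is fitted.

| $p$ | first order | second order | simulation [8] |
|---|---|---|---|
| 0.005 | 2.23335 | 2.23256 | 2.23261(15) |
| 0.010 | 2.19863 | 2.19556 | 2.19531(22) |
| 0.020 | 2.13233 | 2.12084 | 2.11852(60) |

## 7. Conclusion

We have shown that the duality criterion of Ohzeki and Jacobsen determines the weak-disorder phase boundary to all orders, including in the presence of frustration. Each coefficient is the limit of a finite calculation on a pure critical torus with finitely many impurities. We carried this out to second order and established the exponent $\omega=2$ for the slope.

Several questions remain. We have not shown that the series converges, or that the window in Theorem 2 shrinks to a point at fixed $p$. We have also not treated the spontaneous magnetization. The rate in Theorem 1 is probably not optimal, and the slope suggests $L^{-2}$ up to logarithms at every order. Finally, the Nishimori point and the Potts gauge glasses lie outside the free-fermion expansion used here.

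## Appendix. Critical energy correlations

For the infinite lattice, $\Gamma_{ef}$ is $4y_c^2$ times the mixed derivative, in $y_e$ and $y_f$, of the logarithm of the Pfaffian. If $e$ joins the indices $i,j$ and $f$ joins $i',j'$, Wick's rule gives
$$\Gamma_{ef}=4y_c^2\big(G_{ij'}G_{ji'}-G_{ii'}G_{jj'}\big),\qquad G=G_0.$$

Put $\varphi_i=k_i/2$ and $\mathsf g=y_c\Delta(k)\hat A_0(k)^{-1}$, with $\hat A(k)=\sum_xA(0,x)e^{ik\cdot x}$. Direct inversion gives
$$\mathsf g_{11}=-\mathsf g_{22}=i\sin k_2,\qquad\mathsf g_{12}=-\overline{\mathsf g_{21}}=1-y_c(\sqrt2+\cos k_2)e^{ik_1},$$
$$\mathsf g_{13}=\overline{\mathsf g_{24}}=e^{i(\varphi_1-\varphi_2)}\{2\sin\varphi_1\sin\varphi_2-i\sqrt2\sin(\varphi_1-\varphi_2)\},$$
$$\mathsf g_{14}=-\overline{\mathsf g_{23}}=-e^{i(\varphi_1+\varphi_2)}\{2\sin\varphi_1\sin\varphi_2+i\sqrt2\sin(\varphi_1+\varphi_2)\}.$$
All entries of $G_0$ are thus finite differences of the lattice potential
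$$w(x)=\int\frac{d^2k}{(2\pi)^2}\,\frac{1-\cos k\cdot x}{\Delta(k)}.$$
Its values follow from harmonicity away from the origin, together with $w(1,0)=\frac14$ and $w(j,j)=\frac1\pi\sum_{i=1}^j\frac1{2i-1}$ [22].

Let $z$ join the midpoints of $e$ and $f$. For parallel bonds,
$$\Gamma_{ef}=\sum_{i=1}^2\{w(z+e_i)-w(z-e_i)\}^2-2\{w(z+e_2)+w(z-e_2)-2w(z)\}^2.$$
For perpendicular bonds, with $w_{\pm\pm}=w(z+(\pm\frac12,\pm\frac12))$,
$$\Gamma_{ef}=2(w_{++}-w_{--})^2+2(w_{+-}-w_{-+})^2-2(w_{++}+w_{--}-w_{+-}-w_{-+})^2.$$
In both cases $\Gamma_{ef}\sim1/(\pi^2z^2)$, where $z^2$ is the squared Euclidean length. The first values are as follows.

| $z^2$ | 1/2 | 1 | 2 | 5/2 | 4 | 9/2 | 5 |
|---|---|---|---|---|---|---|---|
| bonds | 4 | 4 | 4 | 8 | 4 | 4 | 8 |
| $\Gamma$ | 0.13662 | 0.09472 | 0.03733 | 0.03733 | 0.02818 | 0.02065 | 0.01820 |

The first two are $2/\pi-1/2$ and $1/2-4/\pi^2$, in agreement with the known diagonal and second-neighbour spin correlations.

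These 36 bonds contribute $0.1116$ to $\mathcal S$ for the $\pm J$ model and $0.1301$ for dilution. Integrating the asymptotic form outside a disc containing 37 bonds adds about $0.011$. This tail estimate enters only the decimal values of $c_2$, and not the exact formula (4).

## References

[1] H. Nishimori and K. Nemoto, J. Phys. Soc. Jpn. **71**, 1198 (2002).

[2] M. Ohzeki, Phys. Rev. E **79**, 021129 (2009).

[3] M. Ohzeki and J. L. Jacobsen, *High-precision phase diagram of spin glasses from duality analysis with real-space renormalization and graph polynomials*, arXiv:1410.0166.

[4] J. L. Jacobsen and C. R. Scullard, J. Phys. A **46**, 075001 (2013).

[5] Z.-Q. Wan, X.-D. Dai and G.-Y. Zhu, arXiv:2511.02907.

[6] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[7] E. Domany, J. Phys. C **11**, L337 (1978); **12**, L119 (1979).

[8] M. Ohzeki, C. K. Thomas, H. G. Katzgraber, H. Bombin and M. A. Martin-Delgado, arXiv:1009.6015.

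[9] H. Au-Yang, M. E. Fisher and A. E. Ferdinand, Phys. Rev. B **13**, 1238 (1976).

[10] R. Ben Alì Zinati, G. Gori and A. Codello, arXiv:2603.21303.

[11] R. Mahfouf, arXiv:2509.08928.

[12] OpenAI, *Quenched SLE₃ limits for general weak random-bond Ising models*, preprint (2026), github.com/openai/math.

[13] Vik. S. Dotsenko and Vl. S. Dotsenko, Adv. Phys. **32**, 129 (1983).

[14] F. Merz and J. T. Chalker, Phys. Rev. B **65**, 054425 (2002).

[15] G. Gallavotti and F. Nicolò, Commun. Math. Phys. **100**, 545 (1985).

[16] A. Elgart, Duke Math. J. **146**, 331 (2009).

[17] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[18] A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).

[19] S. Samuel, J. Math. Phys. **21**, 2806 (1980); A. Giuliani, R. L. Greenblatt and V. Mastropietro, J. Math. Phys. **53**, 095214 (2012).

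[20] G. Chinta, J. Jorgenson and A. Karlsson, Contemp. Math. **567**, 89 (2012).

[21] C. Hongler and S. Smirnov, Acta Math. **211**, 191 (2013).

[22] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, 1976), section 15.
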